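# Normal very affine varieties with negative signed Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh and Sturmfels conjectured that $(-1)^d\chi(X)\ge 0$ for every closed irreducible $d$-dimensional subvariety $X$ of an algebraic torus. The counterexamples of Budur and Wang are obtained by gluing points, and are neither normal nor Cohen–Macaulay. We show that the conjecture also fails for normal Cohen–Macaulay varieties with rational singularities. In every dimension $d\ge5$, and in the smallest possible codimension, the Euler characteristic of such a variety can be any integer. In every even dimension $d\ge 44$ there are counterexamples with isolated toric singularities. For normal varieties that are finite over a torus, we show that the inequality first fails in dimension three.

## 1. Introduction

We work over $\mathbb C$ and write $T^N=(\mathbb C^*)^N$. A *very affine variety* is a closed irreducible subvariety of some $T^N$. Huh and Sturmfels [HS] conjectured that every very affine variety satisfies

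$$(-1)^{\dim X}\chi(X)\ge 0. \tag{$*$}$$

### Previous results

Every perverse sheaf on a torus has nonnegative Euler characteristic (Loeser–Sabbah [LS], Gabber–Loeser [GL], Franecki–Kapranov [FK]). Hence $(*)$ holds whenever $\mathbb C_X[\dim X]$ is perverse. This covers local complete intersections. It also covers normal surfaces and, by a theorem of Dao and Takagi [DT], Cohen–Macaulay threefolds (see Section 7).

Budur and Wang [BW1] disproved the conjecture. For odd $n$ they constructed a surface in $T^4$ with $\chi=(3-n)/2$, by gluing $(n-1)/2$ pairs of points of $(\mathbb C\setminus\{0,1\})^2$. Products with copies of $\mathbb C\setminus\{0,1\}$ then give counterexamples in every dimension $d\ge2$. In [BW2] they used these surfaces to disprove a related conjecture on maximum likelihood degrees. Recently Hiatt, Simpson, Wang and Wu [HSWW] adapted the gluing construction to tropical abelian varieties.

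The Budur–Wang counterexamples are neither normal nor Cohen–Macaulay, and their normalizations are smooth and satisfy $(*)$. To my knowledge, no normal counterexample and no Cohen–Macaulay counterexample was known.

### New results

For $c\ge1$, let $K_c$ be the variety of $(c+1)\times2$ matrices of rank at most one, that is, the affine cone over the Segre embedding of $\mathbb P^1\times\mathbb P^c$. It is a normal toric variety of dimension $c+2$, singular only at the origin. In particular it is Cohen–Macaulay and has rational singularities [CLS, Theorems 9.2.9 and 11.4.2].

**Theorem A.** *Let $r\ge1$ and $m\ge 1$, let $c\ge2$ be even, and put $d=r+c+2$. There is a very affine variety $X\subset T^{d+c}$ of dimension $d$ with*

$$(-1)^d\chi(X)=-m,$$

*whose analytic germ at every singular point is $(\mathbb C^r\times K_c,0)$. In particular, $X$ is normal and Cohen–Macaulay and has rational singularities.*

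**Corollary.** *For every $d\ge5$, every integer is the Euler characteristic of a $d$-dimensional very affine variety in $T^{d+2}$ with at most rational singularities.*

Codimension two is optimal, since hypersurfaces satisfy $(*)$. Taking $r\in\{1,2\}$ instead gives a counterexample in each dimension $d\ge 5$ whose singular locus is a curve (for $d$ odd) or a surface (for $d$ even).

The smallest example is the fivefold in $T^7$ defined by

$$\operatorname{rank}\begin{pmatrix}1-u_3(1+u_1)&-(1+u_2u_3)\\ -(1+u_1+u_4)&1-u_2(1+u_4)\\ t_1(1+u_1)+t_2+t_3&1+u_2(t_1+t_2)\end{pmatrix}\le1 .$$

It has $\chi=+1$.

The Budur–Wang surfaces have isolated singularities. A second construction keeps this feature. Let $D_k$ be the Pell numbers, defined by $D_0=0$, $D_1=1$ and $D_{k+1}=2D_k+D_{k-1}$.

**Theorem B.** *For every $a\ge1$ there is a very affine variety $X\subset T^{4a+2}$ of dimension $2a+2$ with exactly $D_{a+1}$ singular points, each with analytic germ $(K_{2a},0)$, and with*

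$$\chi(X)=a\,2^{a+1}-D_{a+1}.$$

*This number is negative for all $a\ge21$. So $(*)$ fails for varieties with isolated rational singularities in every even dimension $d\ge44$.*

For normal varieties that are finite over a torus, but not necessarily embedded in one, we find the exact threshold.

**Theorem C.** *For every $n\ge1$ there is a normal irreducible threefold $Y_n$, with at most two singular points and a finite morphism to $T^4$, such that*

$$\chi(Y_n)=n^3-8n^2+2 .$$

*The inequality $(*)$ holds for all normal irreducible $d$-dimensional varieties admitting a finite morphism to a torus if and only if $d\le2$.*

For very affine varieties, this paper does not decide the Cohen–Macaulay case in dimension $4$ or the normal case in dimensions $3$ and $4$. The bound $44$ is not claimed to be optimal.

### Method

Instead of gluing points, we contract curves. The varieties in Theorems A and B are determinantal, and we compute $\chi$ using the classical resolution by kernel lines, as Parusiński and Pragacz [PP] do for general degeneracy loci. The problem is to find matrices for which the singular locus has larger Euler characteristic, in absolute value, than the resolution. We obtain them from systems of three-term linear equations, in the spirit of the hypergraph constructions of Castravet and Tevelev [CT].

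## 2. Preliminaries

The Euler characteristic of complex algebraic varieties is additive over partitions into locally closed subsets. If all fibres of a morphism $A\to B$ have Euler characteristic $e$, then $\chi(A)=e\,\chi(B)$. We use two consequences.

**(E1)** If $n\ge1$ and all $a_i\neq0$, the hypersurface $a_0+a_1t_1+\dots+a_nt_n=0$ in $T^n$ has $\chi=(-1)^{n-1}$, and its complement has $\chi=(-1)^n$. Indeed, for $n=1$ the hypersurface is a point. For $n>1$, solving for $t_n$ identifies it with the complement of such a hypersurface in $T^{n-1}$.

**(E2)** If $\mathbb C^*$ acts on $A$, and some nowhere vanishing regular function $f$ has weight one, then $A\cong\mathbb C^*\times f^{-1}(1)$. Hence $\chi(A)=0$.

**Lemma 1.** *Let $\Phi$ be a morphism from $T^N$ to the space of $(c+1)\times 2$ matrices. Consider the reduced varieties*

$$X=\{\operatorname{rank}\Phi\le1\},\qquad Z=\{\Phi=0\},\qquad M=\{(p,[\xi])\in T^N\times\mathbb P^1:\Phi(p)\xi=0\}.$$

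*Assume that $M$ is smooth and irreducible, that $Z\neq\emptyset$, and that $\Phi$ is a submersion at each point of $Z$. Then $X$ is very affine of dimension $N-c$, with singular locus $Z$. Its germ at each point of $Z$ is $(\mathbb C^{N-2c-2}\times K_c,0)$, and*

$$\chi(X)=\chi(M)-\chi(Z).$$

*Proof.* The set $X$ is closed, and it is irreducible because it is the image of $M$. The projection $M\to X$ is an isomorphism over $X\setminus Z$: where a row $(g,h)$ of $\Phi$ is nonzero, the inverse is given by $[\xi]=[h:-g]$. So $X\setminus Z$ is smooth. Since $X=\Phi^{-1}(K_c)$, the submersion hypothesis gives the germs along $Z$, and hence the dimension. The fibres of $M\to X$ over $Z$ are projective lines, so $\chi(M)=\chi(X\setminus Z)+2\chi(Z)$. ∎

## 3. A threefold containing two contractible lines

For $u\in T^4$, consider the linear system

$$x_i-x_{i+1}=u_i\,x_{i+2}\qquad(i\in\mathbb Z/4). \tag{1}$$

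Each triple of unknowns appears in one equation, with three nonzero coefficients. So if two unknowns vanish, all four do:

$$\text{a nonzero solution of (1) has at most one zero coordinate.} \tag{2}$$

For $n\ge1$, put

$$W_n=\{(u,[y])\in T^4\times\mathbb P^3:\ (y_1^n,\dots,y_4^n)\text{ solves (1)}\},$$

and let $W_n^\circ$ be the open subset where all $y_i\ne0$. Theorem A uses only $W_1$, on which we write $x_i=y_i$.

**Lemma 2.** *$W_n$ is a smooth irreducible threefold, and $\chi(W_n)=\chi(W_n^\circ)=-3n^3$.*

*Proof.* Consider the four equations $y_i^n-y_{i+1}^n-u_iy_{i+2}^n=0$ on $T^4\times(\mathbb C^4\setminus0)$. If $y_{i+2}\neq0$, then $du_i$ appears in the differential of the $i$-th equation and of no other. By (2), at most one equation has $y_{i+2}=0$. Its differential involves no $du_j$, and it is nonzero because $y_i\ne0$. So the four differentials are independent, and $W_n$ is smooth of pure dimension three.

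The complement of $W_n^\circ$ is the disjoint union of the four sets $\{y_j=0\}$. On such a set, $[y]$ lies on the curve $y_j=0$, $y_{j-2}^n=y_{j-1}^n$. The coordinate $u_{j-2}$ is arbitrary, and the other $u_i$ are determined by $[y]$. So the set has dimension at most two, and it has $\chi=0$ by (E2). In particular $W_n^\circ$ is dense.

Solving for the $u_i$ identifies $W_n^\circ$ with

$$\{[y]\in\mathbb P^3:\ y_i\neq0\text{ and } y_i^n\ne y_{i+1}^n\text{ for all }i\}.$$

This is irreducible, and it is an unramified cover of $W_1^\circ$ of degree $n^3$. In the coordinates $z_i=x_i/x_{i+1}$,

$$W_1^\circ\cong\{z\in T^4:\ z_1z_2z_3z_4=1,\ \ z_i\ne1\text{ for all }i\}.$$

Inside the torus $z_1z_2z_3z_4=1$, imposing at most two of the conditions $z_i=1$ leaves a torus of positive dimension. Imposing three or four leaves one point. Inclusion–exclusion gives $\chi(W_1^\circ)=-4+1=-3$. ∎

The equations of (1) with $i=1,2$ are equivalent to

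$$x_1=(1+u_1)x_3+u_2x_4,\qquad x_2=x_3+u_2x_4. \tag{3}$$

After this substitution, the other two equations become $G(u)\xi=0$, where $\xi=(x_3,x_4)^{\mathsf T}$ and

$$G(u)=\begin{pmatrix}1-u_3(1+u_1)&-(1+u_2u_3)\\ -(1+u_1+u_4)&1-u_2(1+u_4)\end{pmatrix}.$$

**Lemma 3.** *The map $G:T^4\to\mathbb C^4$ has exactly two zeros,*

$$u^\beta=(-1-\beta,\ \beta,\ -1-\beta,\ \beta),\qquad \beta^2+\beta=1,$$

*and its differential is invertible at both. The solutions of (1) at $u^\beta$ form the line $L_\beta\subset\mathbb P^3$ given by*

$$x_1=\beta(x_4-x_3),\qquad x_2=x_3+\beta x_4. \tag{4}$$

*Proof.* Modulo the ideal generated by the entries of $G$, we obtain successively

$$u_3=-1/u_2,\qquad u_1=-1-u_2,\qquad u_4=u_2,\qquad u_2(1+u_2)=1.$$

These relations generate the ideal. So the zero scheme is $\operatorname{Spec}\mathbb C[u_2]/(u_2^2+u_2-1)$, which consists of two reduced points. Reducedness means that $dG$ is injective there, and hence invertible. Formula (4) follows from (3). ∎

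## 4. Proof of Theorem A

Take the torus of dimension $r+2c+2=d+c$ with coordinates

$$u_1,\dots,u_4,\qquad t_1,\dots,t_{r+2},\qquad v_k,w_k\quad(1\le k\le c-2).$$

Put $\sigma=1+t_4+\dots+t_{r+2}$, so that $\sigma=1$ when $r=1$. Add to (1) the equations

$$t_1^mx_1+t_2x_2+t_3x_3+\sigma x_4=0, \tag{5}$$

$$v_kx_1+w_kx_2+x_3=0\qquad(1\le k\le c-2). \tag{6}$$

Substituting (3) gives a system $\Phi\xi=0$, where $\Phi$ is a $(c+1)\times2$ matrix whose first two rows form $G$. Define $X$, $Z$ and $M$ as in Lemma 1.

**The resolution.** The variety $M$ is cut out by (5) and (6) in $W_1\times T^{r+2}\times T^{2c-4}$. These equations involve disjoint sets of the new variables. The partial derivatives of (5) with respect to $t_2,t_3$ are $x_2,x_3$. Those of (6) with respect to $v_k,w_k$ are $x_1,x_2$. By (2), each of these pairs has a nonzero member. So $M\to W_1$ is a smooth morphism, and $M$ is smooth.

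Smooth morphisms are open, so the preimage $M^\circ$ of $W_1^\circ$ is dense in $M$. Solving for $t_2$ and the $v_k$ identifies $M^\circ$ with an open subset of the product of $W_1^\circ$ and a torus. Hence $M$ is irreducible.

Over a point of $W_1^\circ$, equation (5) defines an unramified $m$-fold cover of a hypersurface as in (E1), so it contributes a factor $m(-1)^{r+1}$ to the Euler characteristic of the fibre. Each equation (6) contributes a factor $-1$, and there is an even number of them. The complement of $M^\circ$ is the disjoint union of the sets $\{x_j=0\}$. Each has $\chi=0$, because $u_{j-2}$ can be rescaled freely. Lemma 2 therefore gives

$$\chi(M)=(-3)\cdot m(-1)^{r+1}=3m(-1)^r.$$

**The singular locus.** A point lies in $Z$ exactly when $u=u^\beta$ for one of the two values of $\beta$, and (5) and (6) hold identically on $L_\beta$. Substitute (4), compare the coefficients of $x_3$ and $x_4$, and use $1+\beta=1/\beta$. The conditions become

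$$t_2=-\Big(t_1^m+\frac\sigma\beta\Big),\qquad t_3=\frac{t_1^m+\sigma}{\beta},\qquad v_k=\beta,\qquad w_k=-\beta.$$

So the part of $Z$ over $u^\beta$ is isomorphic to

$$\{(t_1,t_4,\dots,t_{r+2})\in T^r:\ t_1^m\neq-\sigma,\ \ t_1^m\ne-\sigma/\beta\}.$$

Project this set to $T^{r-1}$ by forgetting $t_1$. Where $\sigma=0$, the fibre is $\mathbb C^*$. Where $\sigma\neq0$, it is $\mathbb C^*$ minus $2m$ points, because $\beta\ne1$. The set $\{\sigma\ne0\}\subset T^{r-1}$ has $\chi=(-1)^{r-1}$, by (E1) if $r>1$ and trivially if $r=1$. Summing over the two values of $\beta$,

$$\chi(Z)=2\cdot(-2m)\cdot(-1)^{r-1}=4m(-1)^r.$$

**The submersion condition.** Fix a point of $Z$. The first two rows of $\Phi$ depend only on $u$, and their differential with respect to $u$ is invertible by Lemma 3. For fixed $u$, the remaining rows depend on disjoint sets of variables. Regard each row as a linear form in $\xi$. The derivatives of row (5) with respect to $t_2,t_3$ are the forms $x_2,x_3$. The derivatives of row (6) with respect to $v_k,w_k$ are the forms $x_1,x_2$. By (4), each pair is linearly independent. So $d\Phi$ has an invertible block triangular submatrix of full size, and it is surjective.

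Lemma 1 now applies. Since $d\equiv r\pmod 2$, it gives

$$(-1)^d\chi(X)=3m-4m=-m.$$

Normality, the Cohen–Macaulay property and rationality of singularities depend only on analytic germs, and they hold for $\mathbb C^r\times K_c$. ∎

*Proof of the Corollary.* Theorem A with $c=2$ and $r=d-4$ gives every negative value of $(-1)^d\chi$. A subtorus gives the value $0$. The smooth irreducible hypersurface $1+t_1^m+t_2+\dots+t_{d+1}=0$ in $T^{d+1}\times\{1\}$ gives the value $m>0$, by (E1). ∎

## 5. Proof of Theorem B

We chain together $a$ copies of a small linear system. Each copy contributes a factor $2$ to $\chi(M)$, but multiplies the number of singular points by about $1+\sqrt2$. The system encodes a special case of Desargues' involution theorem for a line meeting a complete quadrangle.

### Step 0. A sequence of rational functions

Fix $b\in\mathbb P^1$. We construct maps $f_0,\dots,f_{a+1}:\mathbb P^1\to\mathbb P^1$ with $\deg f_k=D_k$. Let $f_0$ be constant with value $b$, and let $f_1$ be the identity.

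Suppose $f_{k-1}$ and $f_k$ are constructed, where $1\le k\le a$. Their degrees differ, so they agree at only finitely many points. Choose distinct points $p_k,q_k\in\mathbb P^1$, different from $b$ and from all earlier $p_j,q_j$, and outside the finite set

$$\{f_k(z):\ f_k(z)=f_{k-1}(z)\}.$$

Let $P_k,Q_k$ be nonzero linear forms on $\mathbb C^2$ vanishing at $p_k,q_k$ respectively. Then $\varphi_k=P_k/Q_k$ is an automorphism of $\mathbb P^1$. Define $f_{k+1}$ by

$$\varphi_k\circ f_{k+1}=\frac{(\varphi_k\circ f_k)^2}{\varphi_k\circ f_{k-1}}. \tag{7}$$

By the choice of $p_k$ and $q_k$, the functions $\varphi_k\circ f_k$ and $\varphi_k\circ f_{k-1}$ have no common zero and no common pole. So nothing cancels in (7), and $\deg f_{k+1}=2D_k+D_{k-1}=D_{k+1}$.

Let $S$ be the finite set of points $z$ such that, for some $1\le k\le a$, the four points $f_{k-1}(z),f_k(z),p_k,q_k$ are not distinct. Choose a regular value $b'$ of $f_{a+1}$ that lies outside $f_{a+1}(S)$ and differs from $b$ and all $p_k,q_k$. Let $x_0$ and $x_{a+1}$ be nonzero linear forms on $\mathbb C^2$ vanishing at $b$ and $b'$ respectively.

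### Step 1. The linear system

Take $T^{4a+2}$ with coordinates $s_k,u_k,v_k,w_k$ for $1\le k\le a$, together with $t_1,t_2$. The unknowns are $\xi\in\mathbb C^2$ and $x_1,\dots,x_a$. The forms $P_k,Q_k,x_0,x_{a+1}$ are evaluated at $\xi$. The equations are the vanishing of

$$\begin{aligned}
A_k&=x_k+s_kQ_k-v_kx_{k-1},\\
B_k&=x_k-P_k-w_kx_{k+1},\\
C_k&=(1+u_k)x_k+s_kQ_k-P_k,
\end{aligned}\qquad(1\le k\le a)$$

and of $E=t_1P_1+t_2Q_1-x_0$.

The equations $A_k=0$ recursively express $x_1,\dots,x_a$ as linear forms in $\xi$, with coefficients regular on the torus. The remaining equations become $\Phi\xi=0$ for a $(2a+1)\times2$ matrix $\Phi$. Define $X$, $Z$ and $M$ as in Lemma 1, with $c=2a$.

**Claim.** *At any point of $M$, and for each $1\le k\le a$, at most one of the three groups*

$$\{P_k,Q_k\},\qquad\{x_k\},\qquad\{x_{k-1},x_{k+1}\}$$

*contains a zero.*

Indeed, consider $A_k$, $B_k$ and

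$$C_k-A_k=u_kx_k-P_k+v_kx_{k-1},\qquad C_k-B_k=u_kx_k+s_kQ_k+w_kx_{k+1}.$$

They show that each of the four triples with one member from each group satisfies a linear relation with nonzero coefficients. If two groups contain a zero, then one such triple vanishes entirely. So $x_k$ and one of $x_{k\pm1}$ vanish. The two relations involving this pair then give $P_k=Q_k=0$, which contradicts $\xi\ne0$.

### Step 2. Smoothness of $M$

Work on $T^{4a+2}\times(\mathbb C^2\setminus0)\times\mathbb C^a$, where the equations define a $\mathbb C^*$-bundle over $M$. For each $k$, consider the five vector fields

$$\partial_{s_k},\quad\partial_{u_k},\quad\partial_{v_k},\quad\partial_{w_k},\quad x_k\partial_{x_k}-v_{k+1}\partial_{v_{k+1}}-w_{k-1}\partial_{w_{k-1}},$$

omitting the terms in $v_{a+1}$ and $w_0$. They annihilate all the equations other than $A_k,B_k,C_k$. Their values on $(A_k,B_k,C_k)$ are, in order,

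$$Q_k(1,0,1),\quad x_k(0,0,1),\quad -x_{k-1}(1,0,0),\quad -x_{k+1}(0,1,0),\quad x_k(1,1,1+u_k).$$

By the Claim, one of the following cases applies at any solution.

- If $x_{k-1}x_kx_{k+1}\neq0$, the second, third and fourth vectors span $\mathbb C^3$.
- If $x_k=0$, the first, third and fourth vectors span $\mathbb C^3$.
- If $x_{k-1}x_{k+1}=0$, the first, second and fifth vectors span $\mathbb C^3$.

The fields $\partial_{t_1},\partial_{t_2}$ affect only $E$, with values $(P_1,Q_1)\ne(0,0)$. So the equations have independent differentials, and $M$ is smooth.

All these vector fields are tangent to each hyperplane $P_k=0$, $Q_k=0$ and $x_j=0$, for $1\le k\le a$ and $0\le j\le a+1$. So $M$ meets each of these hyperplanes transversally. The complement $M^\circ$ of their union is therefore dense in $M$.

### Step 3. Irreducibility and Euler characteristic of $M$

On $M^\circ$, put $\alpha_k=x_k/P_k$ and $\gamma_k=-s_kQ_k/P_k$. Both are nonzero. The equations $A_k=B_k=C_k=0$ determine $v_k,w_k,u_k$. The nonvanishing of these three coordinates means, respectively,

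$$\gamma_k\ne\alpha_k,\qquad\alpha_k\ne1,\qquad\gamma_k\ne\alpha_k-1.$$

Let

$$F=\{(\alpha,\gamma)\in\mathbb C^2:\ \alpha\notin\{0,1\},\ \gamma\notin\{0,\alpha,\alpha-1\}\}.$$

Projection to $\alpha$ shows that $\chi(F)=(-1)(-2)=2$. The coordinates $[\xi]$, $(\alpha_k,\gamma_k)_k$ and $t_1P_1/x_0$ give an isomorphism

$$M^\circ\cong\big(\mathbb P^1\setminus\{b,b',p_1,q_1,\dots,p_a,q_a\}\big)\times F^a\times(\mathbb C\setminus\{0,1\}).$$

Hence $M$ is irreducible, and $\chi(M^\circ)=(-2a)\cdot2^a\cdot(-1)=a2^{a+1}$.

Partition $M\setminus M^\circ$ according to which of the $P_k,Q_k,x_j$ vanish. Each piece is preserved by at least one of the following actions of $\lambda\in\mathbb C^*$.

- If $x_k=0$ with $1\le k\le a$, multiply $u_k$ by $\lambda$.
- If $x_0=0$, multiply $v_1$ by $\lambda$.
- If $x_{a+1}=0$, multiply $w_a$ by $\lambda$.
- If $Q_k=0$, multiply $s_k$ by $\lambda$.
- If $P_k=0$, multiply $x_k,s_k,v_k,w_k$ by $\lambda$, and multiply $v_{k+1},w_{k-1}$ (when present) by $\lambda^{-1}$.

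By (E2), every piece has $\chi=0$. So $\chi(M)=a2^{a+1}$.

### Step 4. The singular points

At a point of $Z$, the $x_j$ are linear forms in $\xi$, and all the equations hold identically in $\xi$. The Claim, applied at $[\xi]=p_k$, shows that the form $x_k$ is nonzero. Let $z_j\in\mathbb P^1$ be the zero of $x_j$, so that $z_0=b$ and $z_{a+1}=b'$.

The form $P_k-s_kQ_k$ is nonzero, so $C_k=0$ forces $1+u_k\neq0$. The identities $A_k=B_k=C_k=0$ are then equivalent to

$$x_k=\frac{P_k-s_kQ_k}{1+u_k},\qquad v_kx_{k-1}=\frac{P_k+s_ku_kQ_k}{1+u_k},\qquad w_kx_{k+1}=-\frac{u_kP_k+s_kQ_k}{1+u_k}. \tag{8}$$

Taking zeros gives

$$\varphi_k(z_k)=s_k,\qquad\varphi_k(z_{k-1})=-s_ku_k,\qquad\varphi_k(z_{k+1})=-s_k/u_k. \tag{9}$$

Thus $\varphi_k(z_{k+1})=\varphi_k(z_k)^2/\varphi_k(z_{k-1})$, and all three values lie in $\mathbb C^*$. By (7) and induction, $z_j=f_j(z_1)$ for all $j$. In particular

$$f_{a+1}(z_1)=b'.$$

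The point $z_1$ determines the point of $Z$. Indeed, (9) determines $s_k$ and $u_k$, then (8) determines $x_k$, $v_k$ and $w_k$, and the identity $E=0$ determines $t_1$ and $t_2$.

Conversely, suppose $f_{a+1}(z_1)=b'$, and put $z_j=f_j(z_1)$. Since $z_1\notin S$, the first two formulas of (9) define $s_k,u_k\in\mathbb C^*$ with $u_k\ne-1$. The third formula then holds by (7). Define $x_1,\dots,x_a$ by the first formula of (8). In each of the other two formulas, the right side is a nonzero linear form with the same zero as the form $x_{k\mp1}$ on the left. This determines $v_k,w_k\in\mathbb C^*$. Finally, $x_0=t_1P_1+t_2Q_1$ has a solution with $t_1t_2\ne0$, because $b,p_1,q_1$ are distinct. We obtain a point of $Z$.

So $Z$ is in bijection with $f_{a+1}^{-1}(b')$, and it has exactly $D_{a+1}$ points.

It remains to check that $\Phi$ is a submersion at these points. A vector in $\ker d\Phi$ is a solution of $\Phi=0$ over $R=\mathbb C[\varepsilon]/(\varepsilon^2)$ lifting the given point. The forms $x_j$ are nonzero modulo $\varepsilon$, and $s_k$, $u_k$, $v_k$, $w_k$ and $1+u_k$ are units. So (8) and (9) hold over $R$, with $z_j\in\mathbb P^1(R)$. As before, $z_j=f_j(z_1)$ and $f_{a+1}(z_1)=b'$. Since $b'$ is a regular value, $z_1$ does not depend on $\varepsilon$. As $z_1$ determines every coordinate, the vector is zero. Hence $d\Phi$ is injective. Its source and target both have dimension $4a+2$, so it is bijective.

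### Step 5. Conclusion

Lemma 1 gives the dimension, the singularities, and the formula $\chi(X)=a2^{a+1}-D_{a+1}$. For $a=21$,

$$21\cdot2^{22}=88\,080\,384<93\,222\,358=D_{22}.$$

For $k\ge2$ we have $D_k\le3D_{k-1}$, and hence $D_{k+1}\ge\frac73D_k$. When $a\ge21$ increases by one, $a2^{a+1}$ is multiplied by $2(a+1)/a<\frac73$. So $\chi(X)<0$ for all $a\ge21$. ∎

## 6. Proof of Theorem C

Let $W_n\to Y_n\to T^4$ be the Stein factorization of the proper map $W_n\to T^4$. By Lemma 2, $Y_n$ is normal and irreducible. It is finite over $T^4$ by construction.

By Lemma 3, the fibres of $W_n\to T^4$ are finite, except over the two points $u^\beta$. The fibre over $u^\beta$ is the preimage $\Gamma_\beta$ of $L_\beta$ under the map $[y_i]\mapsto[y_i^n]$. It is a complete intersection curve in $\mathbb P^3$, so it is connected.

By (4), $L_\beta$ meets the coordinate planes in four distinct points. Each of these has $n^2$ preimages, and every other point of $L_\beta$ has $n^3$. So

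$$\chi(\Gamma_\beta)=4n^2-2n^3.$$

The map $W_n\to Y_n$ contracts each $\Gamma_\beta$ to a point. By Zariski's main theorem it is an isomorphism elsewhere. Thus $Y_n$ is a threefold with at most two singular points, and

$$\chi(Y_n)=-3n^3-2(4n^2-2n^3)+2=n^3-8n^2+2.$$

For $n\ge8$ this is positive, so $Y_n$ violates $(*)$. So does $Y_n\times(\mathbb C\setminus\{0,1\})^{d-3}$ for every $d\ge3$, and this variety is normal and finite over a torus. The case $d\le2$ is part (i) of the proposition below. ∎

## 7. The low-dimensional cases

For completeness we record the following consequence of known results.

**Proposition 4.** *The inequality $(*)$ holds for:*

1. *(i) normal irreducible varieties of dimension at most two that are finite over a torus;*
2. *(ii) Cohen–Macaulay very affine varieties of dimension at most three.*

*Proof.* Direct image under a finite morphism preserves perversity. So in each case it suffices to show that $\mathbb C_X[\dim X]$ is perverse.

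(i) Normal varieties of dimension at most one are smooth. A normal surface has isolated singularities with connected links. So $H^i_{\{x\}}(X,\mathbb C)=0$ for $i<2$ at every singular point $x$, and $\mathbb C_X[2]$ is perverse.

(ii) Taking the product with $\mathbb C\setminus\{0,1\}$ preserves the hypotheses and the signed Euler characteristic. So we may assume that $X\subset T^N$ has dimension three.

Dao and Takagi [DT] prove the following. If $R$ is an $N$-dimensional regular local ring essentially of finite type over a field, and $\operatorname{depth}R/I\ge3$, then $H^i_I(R)=0$ for $i>N-3$.

Local cohomology of a regular ring also vanishes in degrees below the codimension. So $R\Gamma_X(\mathcal O_{T^N})[N-3]$ is a regular holonomic $\mathcal D$-module concentrated in degree zero. Its de Rham complex is perverse and is the Verdier dual of $\mathbb C_X[3]$. Hence $\mathbb C_X[3]$ is perverse. ∎

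Together with Theorem A, this decides $(*)$ for Cohen–Macaulay very affine varieties in every dimension except four.
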